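\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,vmargin={3cm,3cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\bP{{\mathbf P}}
\def\bE{{\mathbf E}}
\def\cc{{\mathcal C}}
\def\T{{\mathsf T}}
\def\st{{\mathsf t}}
\DeclareMathOperator{\Var}{Var}

\title{An elementary proof of the dimension drop for harmonic measure in critical Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a critical Galton--Watson tree conditioned to reach generation $n$, with an offspring law attracted to a stable law of index $\alpha\in(1,2]$. A theorem of Lin, extending one of Curien and Le Gall, says that the harmonic measure of generation $n$ is essentially carried by $n^{\beta_\alpha+o(1)}$ vertices, where $\beta_\alpha\in(0,\frac1{\alpha-1})$ is determined by $\alpha$. We give a short proof that works on the finite trees and uses no continuum tree, Brownian motion or ergodic theory. Concentration comes from the parallelogram law, and the exponent from a telescoping sum. The proof also gives a variance bound, the explicit formula for $\beta_\alpha$, and the boundedness of $\beta_\alpha$ in $\alpha$.

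\smallskip
\noindent{\bf AMS Classification Numbers.} 60J80, 60G50, 60K37.
\end{abstract}

\section{Introduction}

Curien and Le Gall~\cite{CLG} discovered that random walk on a large critical Galton--Watson tree with finite variance typically first reaches generation $n$ inside a set of about $n^{\beta}$ vertices, where $\beta<1$ is universal. Lin~\cite{Lin} extended this to all offspring laws in a stable domain of attraction. The purpose of this paper is to prove Lin's theorem directly.

Let $\rho\neq\delta_1$ be a probability measure on $\mathbb Z_+$ with mean one, whose generating function has the form
\begin{equation}\label{eq:stable}
g(s)=s+(1-s)^{\alpha}L(1-s),\qquad 0\le s<1,
\end{equation}
with $\alpha\in(1,2]$ and $L$ slowly varying at $0$. Write $\T^{(n)}$ for a $\rho$-Galton--Watson tree conditioned to reach generation $n$, and $\T^{(n)}_n$ for that generation. Run simple random walk from the root, and call $\Sigma_n$ the first vertex of $\T^{(n)}_n$ that it visits. The harmonic measure $\mu_n$ is the law of $\Sigma_n$ given the tree.

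\begin{theorem}[Lin {\cite[Theorem 1]{Lin}}]\label{thm:main}
There is a constant $\beta_\alpha\in(0,\frac1{\alpha-1})$, depending on $\rho$ only through $\alpha$, such that for every $\delta>0$,
\begin{equation}\label{eq:main}
\mu_n\Big(\big\{v\in\T^{(n)}_n\colon n^{-\beta_\alpha-\delta}\le\mu_n(v)\le n^{-\beta_\alpha+\delta}\big\}\Big)\xrightarrow[n\to\infty]{}1\quad\text{in probability}.
\end{equation}
In particular, for each $\varepsilon\in(0,1)$, with probability tending to $1$ some set of at most $n^{\beta_\alpha+\delta}$ vertices has mass at least $1-\varepsilon$, while the largest mass of a set of at most $n^{\beta_\alpha-\delta}$ vertices tends to $0$ in probability.
\end{theorem}

We obtain it from Chebyshev's inequality and the next statement, in which both the tree and the walk are averaged.

\begin{theorem}\label{thm:moments}
With the same $\beta_\alpha$, and for some $\eta=\eta(\rho)<1$, the variable $-\log\mu_n(\Sigma_n)$ has mean $(\beta_\alpha+o(1))\log n$ and standard deviation $O((\log n)^{\eta})$.
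\end{theorem}

To describe the exponent, let $N$ have the law $\theta(m)=\frac{\alpha}{m!}\prod_{i=2}^{m-1}(i-\alpha)$, $m\ge2$. By the binomial series,
\begin{equation}\label{eq:theta}
\E[s^N]=s+\frac{(1-s)^\alpha-(1-s)}{\alpha-1},\qquad \E[N]=\frac{\alpha}{\alpha-1}.
\end{equation}
Consider the equation
\begin{equation}\label{eq:rde}
\cc\overset{(\mathrm d)}{=}\Big(U+\frac{1-U}{\cc_1+\cdots+\cc_N}\Big)^{-1},
\end{equation}
where $U$ is uniform on $[0,1]$, the $\cc_i$ are copies of $\cc$, and $U,N,\cc_1,\cc_2,\ldots$ are independent. Along the way we recover Theorem 3 and Proposition 4 of~\cite{Lin}.

\begin{proposition}\label{prop:formula}
Exactly one law on $[1,\infty)$ solves \eqref{eq:rde}, and
\begin{equation}\label{eq:formula}
\beta_\alpha=\frac12\Bigg(\frac{\E[\cc]^2}{\E\big[\frac{\cc_1\cc_2}{\cc_1+\cc_2-1}\big]}-1\Bigg).
\end{equation}
Moreover $\sup_{1<\alpha\le2}\beta_\alpha<\infty$.
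\end{proposition}

The proofs in~\cite{CLG,Lin} begin with Brownian motion on a continuous reduced tree, whose harmonic measure is analyzed with the ergodic theory of Lyons, Pemantle and Peres~\cite{LPP}. The result is then carried over to finite trees through the convergence of the rescaled trees and of their harmonic measures. Rousselin~\cite{Rou} has placed the first of these two stages in a general algebraic framework. We know of no earlier proof that avoids either stage.

Our argument rests on three observations.
\begin{enumerate}
\item Given everything outside it, the subtree of height $k$ in which the walk ends has a density \emph{bounded below} with respect to the law of a fresh tree. By the parallelogram law, doubling the number of scales then multiplies the standard deviation of the logarithm of harmonic measure by a factor less than $2$, up to an additive constant.
\item The rescaled conductance converges in law, because its one-step recursion is a contraction in the logarithmic metric, up to negligible errors. No convergence of trees is needed.
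\item The logarithm of harmonic measure telescopes along the path to $\Sigma_n$. This exhibits $\beta_\alpha+1$ as a weighted mean of $\cc$, and $\beta_\alpha<\frac1{\alpha-1}$ becomes a comparison with the size-biased mean.
\end{enumerate}

Several ideas are borrowed. Equation \eqref{eq:rde}, the weight $\kappa$ of Section~\ref{sec:exponent} (an invariant density for the continuous model), the flow property, the \emph{upper} bound in Lemma~\ref{lem:cut}(i) and the summation over geometric blocks all come from~\cite{CLG,Lin}. The algebraic identities of Section~\ref{sec:h} were isolated in~\cite{Rou}. A formula of the type ``biased mean conductance minus one'' appears in~\cite{Lin2} for the mass of a uniformly chosen vertex. Dyadic induction on variances is a classical device for mixing sequences~\cite{Bra}, applied to information functions for instance in~\cite{Hay}. Proposition~\ref{prop:conv} is an instance of the contraction method~\cite{Ros}, which~\cite{CLG,Lin} apply to \eqref{eq:rde} itself. Moment recursions akin to that of Lemma~\ref{lem:moment} occur in~\cite{ABL,CHL}.

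We prove everything that we use, apart from textbook facts (for electrical networks, see \cite[Chapter 2]{LP}) and Slack's estimate \eqref{eq:slack} for the survival probability. Section~\ref{sec:cont} treats equation \eqref{eq:rde} and the constant $\beta_\alpha$. Section~\ref{sec:disc} proves the two theorems, and Section~\ref{sec:comments} contains some comments.

\section{The continuous conductance}\label{sec:cont}

\subsection{An operation on conductances}\label{sec:h}

For $x,y\ge1$ and $n\geq 1$, put
\[
h(x,y)=\frac{xy}{x+y-1},\qquad \phi_n(x)=h(n+1,x)=\frac{(n+1)x}{n+x}.
\]
Since
\begin{equation}\label{eq:h}
1-\frac1{h(x,y)}=\Big(1-\frac1x\Big)\Big(1-\frac1y\Big),
\end{equation}
the operation $h$ is commutative, associative and nondecreasing, and $1\le h(x,y)\le x\wedge y$. Also $\phi_n(x)\uparrow x$ as $n\to\infty$. For $z\ge0$, put
\begin{equation}\label{eq:H}
H(x,y,z)=\frac{x}{x+z}\,h(x+z,y)=\frac{xy}{x+y+z-1}\le y.
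\end{equation}
Differentiation shows that $H$ is $1$-Lipschitz in $y$ and in $z$. In particular $h(x,\cdot)$ and $\phi_n$ are $1$-Lipschitz.

\subsection{The distributional equation}

Write $S_m=\cc_1+\cdots+\cc_m$, so that the right-hand side of \eqref{eq:rde} is $h(1/U,S_N)$.

\begin{lemma}\label{lem:rde}
Equation \eqref{eq:rde} has a solution on $[1,\infty)$. Every such solution is nonconstant and satisfies
\begin{equation}\label{eq:Cmoments}
\E[\cc]\le4\,\E[\log(2N)],\qquad \E[\cc^2]=\frac{\alpha}{\alpha-1}\,\E[\cc].
\end{equation}
Furthermore, uniformly over $1$-Lipschitz functions $f$ on $[1,\infty)$, as $n\to\infty$,
\begin{equation}\label{eq:onestep}
(n+1)\,\E[f(\cc)]=n\,\E[f(\phi_n(\cc))]+\E[f(\phi_n(S_N))]+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Iterate the right-hand side of \eqref{eq:rde}, starting from the constant $1$. The resulting laws increase stochastically and are dominated by the law of $1/U$. Their weak limit is a solution, by continuity of $h$.

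Let $\cc$ be any solution. It is nonconstant because $S_N\ge2$. It is stochastically dominated by $1/U$, so $\E[\sqrt\cc]\le2$. Integrating out $U$, and then using Jensen's inequality given $N$,
\[
\E[\cc]=\E\Big[\frac{S_N\log S_N}{S_N-1}\Big]\le2\,\E[\log S_N]\le4\,\E\Big[\log\sum_{i=1}^N\sqrt{\cc_i}\Big]\le4\,\E[\log(2N)].
\]

Now split according to the value of $U$. On $\{U>\frac1{n+1}\}$, the conditional law of $1/U$ is the unconditional law of $\phi_n(1/U)$, by \eqref{eq:h}. By associativity, the conditional law of $h(1/U,S_N)$ is therefore that of $\phi_n(\cc)$. On $\{U\le\frac1{n+1}\}$, we have $\phi_n(S_N)\le h(1/U,S_N)\le S_N$. This proves \eqref{eq:onestep}, with an error at most $\E[S_N-\phi_n(S_N)]\to0$.

For $f(x)=x$, \eqref{eq:onestep} reads $\E[\cc\,\phi_n(\cc)]=\E[\phi_n(S_N)]+o(1)$. Monotone convergence gives $\E[\cc^2]=\E[N]\,\E[\cc]$.
\end{proof}

\subsection{The exponent}\label{sec:exponent}

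Fix any solution $\cc$, without reference to $\rho$. Uniqueness will follow from Proposition~\ref{prop:conv}. Define
\begin{equation}\label{eq:beta}
\kappa(x)=\E[h(x,\cc)],\qquad \beta=\beta_\alpha=\frac{\E[(\cc-1)\kappa(\cc)]}{\E[\kappa(\cc)]}.
\end{equation}
The function $\kappa$ is continuous, and $1\le\kappa(x)\le x\wedge\E[\cc]$.

\begin{lemma}\label{lem:beta}
We have $0<\beta_\alpha<\frac1{\alpha-1}$, formula \eqref{eq:formula} holds, and $\sup_\alpha\beta_\alpha<\infty$.
\end{lemma}

\begin{proof}
As $\cc\geq 1$ is nonconstant, $\beta>0$. The function $\kappa(x)/x=\E[\cc/(x+\cc-1)]$ is strictly decreasing, so
\[
0>\frac12\,\E\Big[\cc_1\cc_2(\cc_1-\cc_2)\Big(\frac{\kappa(\cc_1)}{\cc_1}-\frac{\kappa(\cc_2)}{\cc_2}\Big)\Big]
=\E[\cc\kappa(\cc)]\,\E[\cc]-\E[\cc^2]\,\E[\kappa(\cc)].
\]
Hence $\beta+1<\E[\cc^2]/\E[\cc]=\frac\alpha{\alpha-1}$.

Taking expectations in $(\cc_1+\cc_2-1)h(\cc_1,\cc_2)=\cc_1\cc_2$ gives $(2\beta+1)\E[\kappa(\cc)]=\E[\cc]^2$, which is \eqref{eq:formula}. In particular $\beta\le\E[\cc]^2/2$. This is bounded in $\alpha$ by \eqref{eq:Cmoments}, since $\theta(m)\le\frac2{m(m-1)}$.
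\end{proof}

\section{The discrete setting}\label{sec:disc}

\subsection{Reduced trees}

Trees are rooted and ordered. Let $\T^{*n}$ be the reduced tree, formed by generation $n$ of $\T^{(n)}$ and its ancestors. Excursions into the discarded branches do not affect $\Sigma_n$, so we may run the walk on $\T^{*n}$. For $n\geq 1$, let $N_n$ be the number of children of its root. By the branching property, given $N_n$, the subtrees of these children are independent copies of $\T^{*(n-1)}$. The tree $\T^{*0}$ is a single vertex.

Let $q_n$ be the probability that the unconditioned tree reaches generation $n$, and put $\Lambda(u)=u^{\alpha-1}L(u)$. We have $q_n\to0$, and Slack \cite[Lemma 2]{Sla} proved that \eqref{eq:stable} implies
\begin{equation}\label{eq:slack}
n\Lambda(q_n)\longrightarrow\frac1{\alpha-1}.
\end{equation}
The next lemma is a one-generation form of the classical limit theorem for reduced processes (see~\cite{Yak}).

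\begin{lemma}\label{lem:offspring}
We have $\E[N_n]=q_{n-1}/q_n=1+O(1/n)$, and
\[
\sum_{m\ge2}m\,\big|n\P(N_n=m)-\theta(m)\big|\longrightarrow0,\qquad
Q:=\sup\Big\{\frac{q_j}{q_k}\colon 0\le j\le k\le 2j+1\Big\}<\infty.
\]
\end{lemma}

\begin{proof}
Put $q=q_{n-1}$ and $t=1-s\in(0,1)$. Since $1-g(1-u)=u(1-\Lambda(u))$, we have $q_n=q(1-\Lambda(q))$. Before conditioning, each child of the root is kept independently with probability $q$. Thus $\E[N_n]=q/q_n$ and
\[
\E[s^{N_n}]-s=t-\frac{1-g(1-qt)}{q_n}=t\,\frac{\Lambda(qt)-\Lambda(q)}{1-\Lambda(q)}.
\]
By \eqref{eq:slack}, slow variation and \eqref{eq:theta},
\[
n\,\E[N_n-1]\to\E[N-1],\qquad n\big(\E[s^{N_n}]-s\big)\to\frac{t^\alpha-t}{\alpha-1}=\E[s^N]-s.
\]
The coefficients of the power series $n(\E[s^{N_n}]-s)$ are at most $n\E[N_n-1]=O(1)$ in absolute value, so they converge as well: $n\P(N_n=m)\to\theta(m)$ for $m\ge2$. Scheff\'e's lemma, applied to $(m-1)\,n\P(N_n=m)$, gives the stated convergence. Finally $q_j/q_k=\prod_{i=j+1}^k(1+O(1/i))$, so $Q<\infty$.
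\end{proof}

\subsection{Convergence of conductances}

Give every edge of a tree $\st$ unit resistance, and join an extra vertex $\partial$ to the root. Let $c_n(\st)$ be the effective conductance between $\partial$ and generation $n$. It is nonincreasing in $n$, and is zero when generation $n$ is empty. The series and parallel laws give
\begin{equation}\label{eq:series}
c_0=1,\qquad c_n=\frac{s_n}{1+s_n},
\end{equation}
where $s_n$ is the sum of $c_{n-1}$ over the subtrees of the children of the root.

For a reduced tree $\st$ of height $n$, set $X(\st)=(n+1)c_n(\st)\ge1$. If $n\geq 1$, let $Y(\st)$ be the sum of $X$ over the subtrees of the children of the root. Then \eqref{eq:series} becomes
\begin{equation}\label{eq:rec}
X=\phi_n(Y).
\end{equation}
We write $X_n=X(\T^{*n})$.

\begin{lemma}\label{lem:moment}
With $M=8Q$, we have $\E[X_n^2]\le M^2$ for every $n\ge0$.
\end{lemma}

\begin{proof}
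Evaluate $c_n$ and $s_n$ on the unconditioned tree, so that $\E[c_n^p]=q_n\E[X_n^p]/(n+1)^p$ for $p=1,2$. By \eqref{eq:series}, $s_i\ge c_i+c_i^2$, and by criticality $\E[s_i]=\E[c_{i-1}]$. Hence $\E[c_i^2]\le\E[c_{i-1}]-\E[c_i]$. Let $n\ge1$ and $j=\lfloor n/2\rfloor$. Summing over $j<i\le n$ and using monotonicity, we get $(n-j)\E[c_n^2]\le\E[c_j]$, that is,
\[
\E[X_n^2]\le\frac{(n+1)^2}{(n-j)(j+1)}\,\frac{q_j}{q_n}\,\E[X_j]\le M\,\E[X_j^2]^{1/2}.
\]
Since $X_0=1$, induction completes the proof.
\end{proof}

We next note that $\cc$ almost solves the discrete recursion: with $N_n$ independent of $(\cc_i)$, and uniformly over $1$-Lipschitz $f$,
\begin{equation}\label{eq:almost}
\E[f(\cc)]=\E\big[f(\phi_n(S_{N_n}))\big]+o(1/n).
\end{equation}
Indeed, put $b_m=\E[f(\phi_n(S_m))]$, so that $|b_m-b_1|\le m\E[\cc]$. By \eqref{eq:onestep}, the two expectations in \eqref{eq:almost} are respectively
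\[
b_1+\sum_{m\ge2}\frac{\theta(m)}{n+1}(b_m-b_1)+o(1/n)\qquad\text{and}\qquad b_1+\sum_{m\ge2}\P(N_n=m)(b_m-b_1),
\]
and Lemma~\ref{lem:offspring} applies.

\begin{proposition}\label{prop:conv}
The variables $X_n$ can be coupled with $\cc$ so that $\E|X_n-\cc|\to0$.
\end{proposition}

\begin{proof}
Let $w_n$ be the minimum of $\E|\log X_n-\log\cc|$ over all couplings, that is, the Wasserstein distance for the metric $|\log x-\log y|$ on $[1,\infty)$. A function that is $1$-Lipschitz for this metric is $1$-Lipschitz in the usual sense. By \eqref{eq:almost} and Kantorovich--Rubinstein duality, the laws of $\cc$ and $\phi_n(S_{N_n})$ are thus at distance $o(1/n)$.

Let $(\xi_i,\cc_i)_{i\geq 1}$ be independent copies of an optimal coupling of $X_{n-1}$ and $\cc$, independent of $N_n$. By \eqref{eq:rec},
\[
w_n\le\E[\Delta]+o(1/n),\qquad\text{where }\Delta=\big|\log\phi_n(\xi_1+\cdots+\xi_{N_n})-\log\phi_n(S_{N_n})\big|.
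\]
Put $e_n=\E|\xi_1-\cc_1|$, and observe that
\[
|\log\phi_n(x)-\log\phi_n(y)|=|\log x-\log y|-\big|\log(1+\tfrac xn)-\log(1+\tfrac yn)\big|.
\]
Since $|\log(1+u)-u|\le u^2$ for $u\geq 0$, and second moments are bounded, this gives
\[
\E[\Delta\mid N_n=1]= w_{n-1}-e_n/n+O(n^{-2}).
\]
On $\{N_n=m\}$ both sums are at least $m$, so $\Delta\le\frac1m\sum_{i\le m}|\xi_i-\cc_i|$. Therefore
\[
\E[\Delta\mid N_n\ge2]\le e_n.
\]
Now $\P(N_n\ge2)=1/n+o(1/n)$, and the sequences $(w_n)$ and $(e_n)$ are bounded. The two terms in $e_n$ cancel, leaving
\[
nw_n\le(n-1)w_{n-1}+o(1).
\]
Summing gives $w_n\to0$, so $X_n\to\cc$ in law. Skorokhod's representation and Lemma~\ref{lem:moment} give convergence in $L^1$.
\end{proof}

Since $\cc$ was an arbitrary solution of \eqref{eq:rde}, the solution is unique. (For each $\alpha$ there is an admissible $\rho$, given by $L\equiv1/\alpha$.) With Lemma~\ref{lem:beta}, this proves Proposition~\ref{prop:formula} for the constant defined in \eqref{eq:beta}.

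\subsection{The subtree in which the walk ends}

For a reduced tree $\st$, write $\mu_\st$ for the harmonic measure on its last generation. Let $\bP_n$ be the law of the marked tree $(\T^{*n},\Sigma_n)$, namely
\[
\bP_n(\st,y)=\P(\T^{*n}=\st)\,\mu_\st(y),
\]
and let $\bE_n$ be the associated expectation. For a marked tree $(\st,y)$ of height $n$ and $0\le k\le n$, let $v_k$ be the ancestor of $y$ at distance $k$ from $y$. We define:
\begin{itemize}
\item $\tau_k$, the subtree of $v_k$ marked at $y$, which is a marked tree of height $k$;
\item $\omega_k$, the tree $\st$ with the strict descendants of $v_k$ erased, marked at $v_k$;
\item $I_k=-\log\mu_\st(\text{leaves of the subtree of }v_k)$.
\end{itemize}
Thus $I_n=0$ and $I_0=-\log\mu_\st(y)$. If $l\ge k$, then $\omega_l$ is a function of $\omega_k$. We regard $X$, $Y$ and $I_j$ as functions on marked trees, so that they can be evaluated at $\tau_k$.

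Start the walk at a vertex $u$ that is not a leaf, and split its path into independent excursions from $u$. It stops during the first excursion that reaches generation $n$. A given excursion does so through a given edge at $u$ with probability $c/\deg(u)$, where $c$ is the conductance from $u$ to generation $n$ through that edge. Hence the last excursion chooses its first edge with probability proportional to $c$. Moreover, conditionally on being a descendant of $u$, its endpoint is distributed according to the harmonic measure of the subtree of $u$. With the strong Markov property, this gives the flow property
\begin{equation}\label{eq:flow}
I_j-I_k=I_j(\tau_k)\quad(j\le k),\qquad\qquad I_{k-1}-I_k=\log\frac{Y(\tau_k)}{X(\tau_{k-1})}\quad(k\ge1).
\end{equation}

\begin{lemma}\label{lem:cut}
Let $0\le k\le n$. The following hold under $\bP_n$.
\begin{enumerate}
\item[\rm(i)] Given $\omega_k$, the law of $\tau_k$ has a density $D$ with respect to $\bP_k$ such that $1/M\le D\le X$.
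\item[\rm(ii)] There is a function $A_k$ of $\omega_k$ such that $\|I_k-A_k\|_2\le M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k=n$, take $D=1$ and $A_n=0$. Otherwise let $u$ be the parent of $v_k$. Let $a>0$ be the probability that the walk from the root visits $u$ before generation $n$. Let $d/(k+1)\geq 0$ be the total conductance from $u$ to generation $n$ through the edges at $u$ other than $uv_k$. Both $a$ and $d$ are functions of $\omega_k$, and
\[
e^{-I_k}=a\,\frac{X(\tau_k)}{X(\tau_k)+d}=e^{-A_k}\,h\big(X(\tau_k),1+d\big),\qquad\text{where } A_k:=\log\frac{1+d}a.
\]
By the branching property, $\P(\T^{*n}=\st)$ is a function of $\omega_k$ times the probability that $\T^{*k}$ equals the subtree of $v_k$. Together with \eqref{eq:flow}, this shows that $\bP_n(\st,y)$ is a function of $\omega_k$ times $h(X(\tau_k),1+d)\,\bP_k(\tau_k)$. So
\[
D=\frac{h(X,1+d)}{\bE_k[h(X,1+d)]},
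\]
with $d$ held fixed in the expectation. Since $1\le h(X,1+d)\le X$ and $\bE_k[X]\le M$, we get (i). Finally $(I_k-A_k)^2\le(\log X(\tau_k))^2\le X(\tau_k)$, and $\bE_n[X(\tau_k)]\le\bE_k[X^2]\le M^2$ by (i).
\end{proof}

\subsection{Concentration}

For an integer $r\ge1$, call a pair $0\le j\le k$ an \emph{$r$-block} if $k+1\le2^r(j+1)$, and call it \emph{full} if equality holds. Let $V_r$ be the supremum of the standard deviation of $I_j-I_k$ under $\bP_n$, over all $r$-blocks $(j,k)$ and all $n\ge k$.

We start with a crude bound. If $(j,k)$ is a $1$-block, then $\bE_k[e^{I_j}]$ is the mean size of generation $k-j$ of $\T^{*k}$, which is $q_j/q_k\le Q$. By \eqref{eq:flow}, Lemma~\ref{lem:cut}(i) and the Cauchy--Schwarz inequality,
\[
\bE_n[(I_j-I_k)^2]\le\bE_k[XI_j^2]\le M\,\bE_k[I_j^4]^{1/2}\le M\sqrt{24Q}=:K^2.
\]
An $r$-block splits into at most $r$ consecutive $1$-blocks. Hence
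\begin{equation}\label{eq:crude}
\|I_j-I_k\|_2\le Kr\qquad\text{for every $r$-block $(j,k)$ and every $n\geq k$},
\end{equation}
and in particular $V_r<\infty$.

\begin{proposition}\label{prop:var}
There is $\eta<1$ such that $V_r=O(r^\eta)$.
\end{proposition}

\begin{proof}
Split a $2r$-block $(j,l)$ into two $r$-blocks $(j,k)$ and $(k,l)$, and work under $\bP_n$ with $n\ge l$. Put
\[
A=A_k-A_l,\qquad B=I_j-I_k=I_j(\tau_k).
\]
Then $A$ is a function of $\omega_k$, and $\|A-(I_k-I_l)\|_2\le2M$. So $A$ and $B$ both have standard deviation at most $V_r+2M$.

Let $B'$ be independent of $A$, with the law of $I_j$ under $\bP_k$. By Lemma~\ref{lem:cut}(i), the law of $(A,B)$ is at least $1/M$ times that of $(A,B')$. With $b=\bE_n[A-B]$, we obtain
\[
\Var(A-B)=\bE_n[(A-B-b)^2]\ge\frac1M\,\E[(A-B'-b)^2]\ge\frac1M\Var(A).
\]
The parallelogram law now gives
\[
\Var(A+B)=2\Var(A)+2\Var(B)-\Var(A-B)\le\lambda^2(V_r+2M)^2,
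\]
where $\lambda=\sqrt{4-1/M}\in(1,2)$. Since $I_j-I_l$ is within $2M$ of $A+B$ in $L^2$, we conclude that
\[
V_{2r}\le\lambda V_r+6M.
\]
Thus $V_{2^p}=O(\lambda^p)$. As $V_r$ is nondecreasing, we can take $\eta=\log_2\lambda$.
\end{proof}

\subsection{An almost invariant measure}

It remains to compute a mean. We do so after weighting the tree by $\kappa(X)$, because this weight is almost preserved from one generation to the next.

\begin{lemma}\label{lem:invariant}
Uniformly over nonnegative functions $F$ on marked trees,
\[
\bE_n[\kappa(X)F(\tau_{n-1})]=\big(1+o(1/n)\big)\,\bE_{n-1}[\kappa(X)F].
\]
\end{lemma}

\begin{proof}
Let $Z$ be a sum of $m-1$ independent copies of $X_{n-1}$, independent of $\cc$, and set
\[
a_{n,m}(x)=m\,\E\Big[\frac{x}{x+Z}\,\kappa\big(\phi_n(x+Z)\big)\Big],\qquad b_{n,m}(x)=\E\big[h(x,\phi_n(S_m))\big].
\]
Sum over the child of the root that is chosen by the walk. By \eqref{eq:rec}, \eqref{eq:flow} and the branching property,
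\[
\bE_n[\kappa(X)F(\tau_{n-1})]=\bE_{n-1}[\kappa_n(X)F],\qquad\text{where }\kappa_n=\sum_{m\ge1}\P(N_n=m)\,a_{n,m}.
\]
On the other hand, \eqref{eq:almost} with $f=h(x,\cdot)$ shows that, uniformly on $[1,\infty)$,
\[
\kappa=\sum_{m\ge1}\P(N_n=m)\,b_{n,m}+o(1/n).
\]

We compare the two sums term by term. By \eqref{eq:h}, $h(\phi_n(x),y)=h(x,\phi_n(y))$. So, with the notation \eqref{eq:H},
\[
a_{n,m}(x)=m\,\E[H(x,\phi_n(\cc),Z)].
\]
In particular $a_{n,1}=b_{n,1}$, and both $a_{n,m}$ and $b_{n,m}$ take values in $[0,m\E[\cc]]$. For fixed $m\ge2$, Proposition~\ref{prop:conv} and the Lipschitz bounds on $H$ give, uniformly in $x$,
\[
a_{n,m}(x)\to m\,\E\Big[\frac{x\,\cc_1}{x+S_m-1}\Big],\qquad b_{n,m}(x)\to\E\Big[\frac{x\,S_m}{x+S_m-1}\Big].
\]
These limits are equal by symmetry. By Lemma~\ref{lem:offspring} and dominated convergence,
\[
n\|\kappa_n-\kappa\|_\infty\le\sum_{m\ge2}\theta(m)\|a_{n,m}-b_{n,m}\|_\infty+o(1)\longrightarrow0.
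\]
Since $\kappa\ge1$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:block}
Fix $r\geq 1$. Along full $r$-blocks $(j,k)$ with $j\to\infty$,
\[
\frac{\bE_k[\kappa(X)I_j]}{\bE_k[\kappa(X)]}\longrightarrow\beta\,r\log2.
\]
\end{lemma}

\begin{proof}
Put $G=\log(Y/X)$. Summing the second identity in \eqref{eq:flow}, we have under $\bP_k$
\begin{equation}\label{eq:telescope}
I_j=\log X(\tau_k)-\log X(\tau_j)+\sum_{i=j+1}^kG(\tau_i).
\end{equation}
As $\sum_{i=j+1}^k1/i$ stays bounded, iterating Lemma~\ref{lem:invariant} gives
\begin{equation}\label{eq:iterate}
\bE_k[\kappa(X)F(\tau_i)]=(1+o(1))\,\bE_i[\kappa(X)F],
\end{equation}
uniformly over $j\le i\le k$ and $F\ge0$. Multiply \eqref{eq:telescope} by $\kappa(X)$ and take expectations. By \eqref{eq:iterate} and Proposition~\ref{prop:conv}, the weighted means of $\log X(\tau_k)$ and $\log X(\tau_j)$ both tend to $\E[\kappa(\cc)\log\cc]$, so they cancel in the limit.

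On trees of height $i$, \eqref{eq:rec} gives $G=\log(1+\frac{Y-1}{i+1})$, whence $0\le(i+1)G\le Y$. Moreover $Y\ge X$ and
\[
\bE_i[Y-X]=\E[N_i]\,\E[X_{i-1}]-\E[X_i]\longrightarrow0.
\]
So under $\bP_i$ the pair $(X,Y)$ converges in law to $(\cc,\cc)$, and $Y$ is uniformly integrable. Since $\kappa$ is bounded and continuous,
\[
(i+1)\,\bE_i[\kappa(X)G]\longrightarrow\E[\kappa(\cc)(\cc-1)]=\beta\,\E[\kappa(\cc)].
\]
The lemma follows from \eqref{eq:iterate} with $F=G$, because $\sum_{i=j+1}^k\frac1{i+1}\to r\log2$ and $\bE_k[\kappa(X)]\to\E[\kappa(\cc)]$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:moments}}

Under $\bP_n$, we have $-\log\mu_n(\Sigma_n)=I_0=I_0-I_n$. Proposition~\ref{prop:var} with $r=\lceil\log_2(n+1)\rceil$ bounds its standard deviation by $O((\log n)^\eta)$.

For the mean, fix $r$ and let $(j,k)$ be a full $r$-block with $k\le n$. If $D\le X$ is any probability density with respect to $\bP_k$, then by the Cauchy--Schwarz inequality,
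\[
\big|\bE_k[DI_j]-\bE_k[I_j]\big|=\big|\bE_k\big[D\,(I_j-\bE_k[I_j])\big]\big|\le MV_r.
\]
This applies to the density of $\tau_k$ under $\bP_n$, by Lemma~\ref{lem:cut}(i). It also applies to $\kappa(X)/\bE_k[\kappa(X)]$, since $1\le\kappa(x)\le x$. Comparing the two and using Lemma~\ref{lem:block}, we get
\[
\big|\bE_n[I_j-I_k]-\beta\,r\log2\big|\le2MV_r+o(1)\qquad\text{as }j\to\infty,\text{ uniformly in }n\ge k.
\]
Now cut $[0,n]$ at the points $2^{rp}-1$, $p\geq 0$. This produces $\lfloor\log_2(n+1)/r\rfloor$ full $r$-blocks, and one last block which contributes at most $Kr$ by \eqref{eq:crude}. Summing over the blocks,
\[
\limsup_{n\to\infty}\Big|\frac{\bE_n[I_0]}{\log n}-\beta\Big|\le\frac{2MV_r}{r\log2}.
\]
The right-hand side tends to $0$ as $r\to\infty$, by Proposition~\ref{prop:var}. The constant $\beta$ in \eqref{eq:beta} depends only on $\alpha$, and lies in $(0,\frac1{\alpha-1})$ by Lemma~\ref{lem:beta}. This proves Theorem~\ref{thm:moments}.

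The expected $\mu_n$-mass of the complement of the set in \eqref{eq:main} is $\bP_n(|I_0-\beta\log n|>\delta\log n)$. It tends to $0$ by Chebyshev's inequality, which proves \eqref{eq:main}. The remaining assertions follow as in~\cite{CLG}. The set in \eqref{eq:main} has at most $n^{\beta+\delta}$ elements. A set of at most $n^{\beta-\delta}$ vertices has mass at most $n^{-\delta/2}+\mu_n(\{v\colon\mu_n(v)>n^{-\beta+\delta/2}\})$, which tends to $0$ in probability. This proves Theorem~\ref{thm:main}.\qed

\section{Comments and questions}\label{sec:comments}

Lin also shows that $\beta_\alpha$ is the Hausdorff dimension of harmonic measure on the continuous reduced tree \cite[Theorem 2]{Lin}. That result is the starting point of the original proof of Theorem~\ref{thm:main}. It is neither used nor reproved here.

Lemmas~\ref{lem:moment} and~\ref{lem:cut} and Proposition~\ref{prop:var} use \eqref{eq:stable} only through the bound $Q<\infty$. So the standard deviation estimate of Theorem~\ref{thm:moments} holds for every critical offspring law with $\sup_nq_n/q_{2n+1}<\infty$. Lemma~\ref{lem:moment} also strengthens the conductance estimate of \cite[Section 3.5]{Lin}, which covers moments of order less than $\alpha$.

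The exponent $\eta$ that we obtain is close to $1$, and we do not expect it to be sharp.

\smallskip
\noindent{\bf Question.} \textit{Is the variance of $\log\mu_n(\Sigma_n)$ of order $\log n$, with Gaussian fluctuations around the mean?}

\begin{thebibliography}{99}

\bibitem{ABL} L.~Addario-Berry, N.~Broutin and G.~Lugosi, Effective resistance of random trees. \emph{Ann. Appl. Probab.} {\bf 19} (2009), 1092--1107.

\bibitem{Bra} R.~C.~Bradley, \emph{Introduction to Strong Mixing Conditions}, Vol.~1. Kendrick Press, 2007.

\bibitem{CHL} D.~Chen, Y.~Hu and S.~Lin, Resistance growth of branching random networks. arXiv:1801.05043.

\bibitem{CLG} N.~Curien and J.-F.~Le Gall, The harmonic measure of balls in random trees. \emph{Ann. Probab.} {\bf 45} (2017), 147--209.

\bibitem{Hay} N.~Haydn, The central limit theorem for uniformly strong mixing measures. arXiv:0903.1325.

\bibitem{Lin} S.~Lin, The harmonic measure of balls in critical Galton--Watson trees with infinite variance offspring distribution. \emph{Electron. J. Probab.} {\bf 19} (2014), no.~98, 1--35. Numbering follows arXiv:1405.1583.

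\bibitem{Lin2} S.~Lin, Typical behavior of the harmonic measure in critical Galton--Watson trees with infinite variance offspring distribution. arXiv:1603.01200.

\bibitem{LPP} R.~Lyons, R.~Pemantle and Y.~Peres, Ergodic theory on Galton--Watson trees: speed of random walk and dimension of harmonic measure. \emph{Ergodic Theory Dynam. Systems} {\bf 15} (1995), 593--619.

\bibitem{LP} R.~Lyons and Y.~Peres, \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.

\bibitem{Ros} U.~R\"osler, A limit theorem for ``Quicksort''. \emph{RAIRO Inform. Th\'eor. Appl.} {\bf 25} (1991), 85--100.

\bibitem{Rou} P.~Rousselin, Invariant measures, Hausdorff dimension and dimension drop of some harmonic measures on Galton--Watson trees. arXiv:1708.06965.

\bibitem{Sla} R.~S.~Slack, A branching process with mean one and possibly infinite variance. \emph{Z. Wahrsch. Verw. Gebiete} {\bf 9} (1968), 139--145.

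\bibitem{Yak} A.~L.~Yakymiv, Reduced branching processes. \emph{Theory Probab. Appl.} {\bf 25} (1980), 584--588.

\end{thebibliography}

\end{document}
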